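\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand\GG{\Gamma_d(q)}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\ee{\mathbf e}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hgt}{ht}

\title[Diestel-Leader groups in arbitrary generating sets]{Metric properties of Diestel-Leader groups and other metabelian groups in arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stein and Taback proved that, with respect to its standard generating set, the Diestel-Leader group $\GG$ has dead ends of arbitrary depth, infinitely many cone types and no regular language of geodesics. We show that $\GG$ has infinitely many cone types with respect to every finite generating set. More generally, a finitely generated group which is virtually metabelian or virtually nilpotent has finitely many cone types for some finite generating set if and only if it is virtually abelian. We also rule out every regular language of geodesic representatives for $\GG$ when the generating set is invariant under a change of sign, which is no restriction in characteristic two. Deep dead ends, on the other hand, can be removed: for $d\geq3$ there is a generating set of $\GG$ in which no element has depth greater than two. This answers a question of Cleary and Riley.
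\end{abstract}

\maketitle

\section{Introduction}

The Diestel-Leader groups $\GG$, constructed by Bartholdi, Neuhauser and Woess in \cite{BNW}, are metabelian groups having a Cayley graph $DL_d(q)$ which lies in a product of $d$ regular trees. The family begins with the lamplighter groups, for which $d=2$, and its members with $d\geq 3$ are finitely presented. In \cite{ST}, Stein and Taback compute word length with respect to the generating set $S_{d,q}$ which produces this Cayley graph. From their formula they deduce that there are dead end elements of arbitrary depth, infinitely many cone types, and no regular language of geodesics. Each of these properties can depend on the generating set, and we ask here which of them belong to the group itself.

Neumann and Shapiro show in \cite{NS} that a finitely generated virtually abelian group has finitely many cone types with respect to a suitable generating set, although an example of Cannon recorded there shows that other generating sets may give infinitely many. For other solvable groups, most of the negative results concern particular generators. This is the case for the work of Groves \cite{G2} on solvable Baumslag-Solitar groups, of Cleary, Elder and Taback \cite{CET} on lamplighter groups, and of Warshall \cite{W1} on lattices in Sol. The Heisenberg group is known to have infinitely many cone types in every generating set \cite{W2,DS}. Warshall's approach is through dead ends: he proves in \cite{W1} that a regular language of geodesics bounds their depth, and in \cite{W2} that depth in the Heisenberg group is always unbounded.

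Our main result is Theorem \ref{thm:cones}: \emph{a finitely generated group which is virtually metabelian or virtually nilpotent, and is not virtually abelian, has infinitely many cone types with respect to every finite generating set.} Together with \cite{NS}, this determines exactly which of these groups have a generating set whose full language of geodesics is regular. It applies to all of the groups $\GG$, and equally to the groups $BS(1,n)$ with $|n|\geq2$, to lattices in Sol and to Baumslag's metabelian group.

Dead ends cannot be used to prove this. In Theorem \ref{thm:depth} we give, for each $d\geq3$, a generating set of $\GG$ in which depth never exceeds two. Cleary and Riley, who found dead ends of arbitrary depth in $\Gamma_3(2)$, ask in \cite{CR} whether that group has them in all finite generating sets, so the answer to their question is no. For lamplighter groups, generating sets of bounded depth are due to Warshall \cite{W3}.

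Having infinitely many cone types means that the language of \emph{all} geodesics is not regular. It is a stronger assertion that no regular language of geodesics contains a representative of each group element. Theorem \ref{thm:languages} proves the stronger assertion for every generating set of $\GG$ when $d=2$ or the coefficient ring has characteristic two. For other rings it covers the generating sets which are preserved by negating the upper right matrix entry. We have not been able to remove this symmetry hypothesis, which plays no role in Theorem \ref{thm:cones}.

In place of a formula for word length we use a lower bound, proven in Section \ref{sec:length}, which is nearly attained by words that follow a certain extremal polygon. Combining estimates from absolute values with a pair of commuting conjugates goes back to the proofs that certain abelian-by-cyclic groups are not almost convex \cite{CFGT,MS,W3}. The polygon is what allows us to dispense with the assumption that the quotient is cyclic.

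\section{Definitions and Background on Diestel-Leader groups}
\label{sec:background}

Let $\mathcal L_q$ be a commutative ring with identity of order $q\geq2$, and let $\alpha_1,\dots,\alpha_{d-1}\in\mathcal L_q$ have invertible pairwise differences. Put
$$\mathcal R=\mathcal L_q[t,(t+\alpha_1)^{-1},\dots,(t+\alpha_{d-1})^{-1}].$$
Then $\GG$ is the group of matrices
$$(\pi,P)=\begin{pmatrix}\pi&P\\0&1\end{pmatrix},\qquad \pi=\prod_{i=1}^{d-1}(t+\alpha_i)^{k_i},\quad k_i\in\Z,\quad P\in\mathcal R.$$
The matrices with $\pi=1$ form an infinite abelian torsion subgroup, with quotient $\Z^{d-1}$. Hence $\GG$ is metabelian and is not virtually nilpotent.

Let $T_1,\dots,T_d$ be trees in which each vertex has one predecessor and $q$ successors. Give $T_i$ a basepoint $o_i$ of height zero, and let height increase by one from a vertex to its successors. The vertices of $DL_d(q)$ are the tuples $(x_1,\dots,x_d)$, with $x_i\in T_i$, whose heights add to zero. By \cite[\S3]{BNW}, the group $\GG$ acts on each $T_i$ by automorphisms respecting predecessors, and the resulting action on the vertices of $DL_d(q)$ is simply transitive. Following \cite{ST}, let $m_i(g)$ and $l_i(g)$ be the distances from $o_i$ and from $go_i$, respectively, to their greatest common ancestor. The height vector $\hgt(g)=(l_i(g)-m_i(g))_i$ defines a homomorphism onto the lattice of vectors in $\Z^d$ with coordinate sum zero.

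All generating sets below are finite and closed under inversion. We write $|g|$ for the word length of a group element and $\ell(w)$ for the number of letters in a word, and use the same symbol for a word and the element it represents. Our commutator is $[x,y]=xyx^{-1}y^{-1}$. The letter $C$ denotes a constant which may increase from line to line. It depends only on the group, the generating set and auxiliary data fixed once and for all.

\section{Estimating word length with respect to an arbitrary generating set}
\label{sec:length}

Throughout this section $G$ is a group with generating set $S$, and $H$ is a subgroup of finite index which is metabelian but not virtually nilpotent. Fix an abelian normal subgroup $A$ of $H$ with $Q=H/A$ abelian. Let $E=Q\otimes\R$, and let $\varphi:H\to E$ be the natural map. For a linear form $h$ on $E$ we abbreviate $h(\varphi(g))$ to $h(g)$.

We first need a substitute for the heights in the trees. Affine representations of the following kind appear in the work of Groves \cite{G1} and Breuillard \cite{B1}; we include a proof of the version we use.

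\begin{lemma}\label{lemma:affine}
There are a field $\K$, a homomorphism $\chi:H\to\K^\times$ which is trivial on $A$, a map $b:H\to\K$, absolute values $|\cdot|_1,\dots,|\cdot|_r$ on $\K$ and weights $\lambda_i>0$ with the following properties, where $\nu_i=\lambda_i\log|\cdot|_i$.
\begin{enumerate}
\item $b(gg')=b(g)+\chi(g)b(g')$ for all $g,g'\in H$, and $b(A)$ is infinite.
\item The linear forms $h_i$ on $E$ defined by $h_i(g)=\nu_i(\chi(g))$ are not all zero, and $h_1+\dots+h_r=0$.
\end{enumerate}
If $A$ is a torsion group, the absolute values are non-archimedean.
\end{lemma}

\begin{proof}
Since $H$ is finitely generated and $Q$ is finitely presented, $A$ is a finitely generated module over the Noetherian ring $\Z Q$. Suppose that $Q$ has finite image in $\Z Q/\mathfrak p$ for each of the finitely many primes $\mathfrak p$ minimal over the annihilator of $A$. Then for all $x$ in a finite index subgroup $Q_0$ of $Q$, the element $x-1$ lies in the radical of the annihilator. A power of this radical kills $A$, so the preimage of $Q_0$ in $H$ is nilpotent, contrary to assumption.

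Thus $Q$ has infinite image in $\Z Q/\mathfrak p$ for some such $\mathfrak p$. Let $\K$ be the field of fractions of this domain and $\chi$ the natural map. By Nakayama's lemma $A\otimes_{\Z Q}\K\neq0$, so there is a nonzero homomorphism $\rho:A\to\K$ with $\rho(gag^{-1})=\chi(g)\rho(a)$. If $A$ is torsion then $\K$ has positive characteristic, which gives the last assertion.

Choose $x\in H$ with $\chi(x)$ of infinite order, and transcendental over the prime field if possible. Put $b(g)=\rho([g,x])$. The identity $[gg',x]=g[g',x]g^{-1}[g,x]$ gives the formula in (1). The group $b(A)=(1-\chi(x))\rho(A)$ is nonzero and invariant under $\chi(x)$, so it is infinite.

If $\chi(x)$ is transcendental, extend it to a transcendence basis. Then $\K$ is a function field in one variable over the field generated by the rest of the basis, and $\chi(x)$ has a pole. Otherwise $\K$ is a number field, and by Kronecker's theorem $\chi(x)$ has absolute value different from $1$ at some place. In either case take the finitely many places at which some element of $\chi(H)$ has absolute value different from $1$. The product formula gives (2).
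\end{proof}

Note that $b$ is additive on $A$ and that $b(gag^{-1})=\chi(g)b(a)$ for $a\in A$.

\begin{definition}
The \emph{size} of $g\in A$ is $\Phi(g)=\sum_{i=1}^r\nu_i(b(g))\in\R\cup\{-\infty\}$.
\end{definition}

As the $h_i$ add to zero, size is invariant under conjugation by $H$. The next lemma prevents cancellation from making it accidentally small.

\begin{lemma}\label{lemma:insert}
There is a finite set $F\subset A$ such that for all $g\in A$ and $p_1,\dots,p_r\in H$ one can choose $a_1,\dots,a_r\in F$ for which $g^*=g\prod_i p_ia_ip_i^{-1}$ satisfies
$$\nu_i(b(g^*))\geq h_i(p_i)-C\qquad\text{for }1\leq i\leq r.$$
\end{lemma}

\begin{proof}
Let $F$ consist of $r+1$ elements with distinct images under $b$, and let $\delta>0$ be a lower bound for the distances between these images in all $r$ absolute values. We have $b(g^*)=b(g)+\sum_i\chi(p_i)b(a_i)$. Once the $a_j$ with $j\neq i$ are fixed, at most one choice of $a_i$ gives $|b(g^*)|_i<\frac{\delta}{2}|\chi(p_i)|_i$. So at most $r(r+1)^{r-1}$ of the $(r+1)^r$ tuples are excluded.
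\end{proof}

If the $p_i$ are prefixes of a word for $g$, then inserting $a_i$ after $p_i$ for each $i$ produces a word for $g^*$, because $A$ is abelian. This adds at most $C$ letters.

We now bring in the generating set. Let $\mathcal T$ be a set of representatives for the cosets $Hu$ in $G$, with $1\in\mathcal T$. By a \emph{cycle} we mean an element of $H$ together with an expression $c=uwu^{-1}$, where $u\in\mathcal T$ and $w$ is a word with $1\leq\ell(w)\leq[G:H]$. Put $\ell(c)=\ell(w)$, so that $|c^k|\leq k\ell(c)+C$ for $k\geq0$.

A nonempty word $W$ representing an element of $H$ can be written as $W_1wW_2$, where $1\leq\ell(w)\leq[G:H]$ and $W_1$ and $W_1w$ lie in the same coset $Hu$. Then $\varphi(W)=\varphi(uwu^{-1})+\varphi(W_1W_2)$. By induction, $\varphi(W)$ is a sum of images of cycles of total length $\ell(W)$. Therefore the convex hull of the finite symmetric set of vectors $\varphi(c)/\ell(c)$ is the unit ball of a norm on $E$, and
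\begin{equation}\label{eq:norm}
\|\varphi(g)\|\leq|g|\qquad\text{for all }g\in H.
\end{equation}

\begin{definition}
The \emph{width} of a closed polygon $\mathcal P$ in $E$ is $\sum_i\max_{\mathcal P}h_i$. Let $\kappa$ be the supremum of the widths of closed polygons of length at most $1$ in the norm $\|\cdot\|$.
\end{definition}

Width is invariant under translation. Maximizing it is a form of the problem of finding a shortest closed curve which cannot be translated into the interior of a convex set, known from the theory of billiards \cite{BB}. We need only the following facts.

\begin{lemma}\label{lemma:polygon}
We have $0<\kappa<\infty$. After renumbering the $h_i$, there are cycles $c_1,\dots,c_m$ and numbers $t_j>0$ with $\sum_j t_j\ell(c_j)=1$ such that the polygon $\mathcal P$ which starts at $0$ and has successive sides $t_j\varphi(c_j)$ is closed, has width $\kappa$, and satisfies
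$$\max_{\mathcal P}h_1=0\qquad\text{and}\qquad h_1(c_m)>0.$$
\end{lemma}

\begin{proof}
A segment on which some $h_i$ is nonconstant, traversed in both directions, has positive width, so $\kappa>0$. Given any closed polygon, keep for each $i$ one vertex maximizing $h_i$ and discard the others. This preserves width and does not increase length. By compactness, $\kappa$ is finite and is attained by a polygon of length $1$.

Each side $v$ of this polygon can be written as $\sum_c t_c\varphi(c)$ with $t_c\geq0$ and $\sum_ct_c\ell(c)=\|v\|$. Replace it by the corresponding sequence of nonzero segments. Length does not increase and width does not decrease, so the width is still $\kappa$. Since $\kappa>0$, some form, say $h_1$, is nonconstant on the polygon. It is therefore maximal at a vertex whose predecessor gives it a smaller value. Translate that vertex to $0$ and begin the polygon there.
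\end{proof}

\begin{proposition}\label{prop:lower}
Every $g\in A$ satisfies $\Phi(g)\leq\kappa|g|+C\log(|g|+2)$. If $A$ is a torsion group, then $\Phi(g)\leq\kappa|g|+C$.
\end{proposition}

\begin{proof}
We may assume that $n=|g|\geq1$. Write the prefixes of a geodesic word for $g$ as $\eta_ju_j$ with $\eta_j\in H$ and $u_j\in\mathcal T$, so that $\eta_0=1$ and $\eta_n=g$. The elements $\eta_{j-1}^{-1}\eta_j$ lie in a fixed finite set, and
$$b(g)=\sum_{j=1}^n\chi(\eta_{j-1})\,b(\eta_{j-1}^{-1}\eta_j).$$
Hence $\nu_i(b(g))\leq\max_jh_i(\eta_j)+\lambda_i\log n+C$, and the logarithm may be omitted if $|\cdot|_i$ is non-archimedean. For each $i$ select an index $j$ attaining this maximum. Join $0$, the selected points $\varphi(\eta_j)$ in order of increasing $j$, and $0$ again. By \eqref{eq:norm} this closed polygon, which has at most $r+1$ sides, has length at most $n+C$. Thus $\sum_i\max_jh_i(\eta_j)\leq\kappa(n+C)$.
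\end{proof}

Words which follow $\mathcal P$ come close to this bound. The next proposition also allows a spur to be attached at the origin, prolonging the last side of $\mathcal P$.

\begin{proposition}\label{prop:spur}
Let $c=c_m$. For integers $n\geq1$ and $s\geq0$, and with $k=\lfloor t_mn\rfloor$, there are $z\in H$ and $a\in F$ such that $zc^k\in A$ and
$$|z|\leq n-k\ell(c)+C,\qquad \Phi(c^sac^{-s}\cdot zc^k)\geq\kappa n+s\,h_1(c)-C.$$
\end{proposition}

\begin{proof}
Put $k_j=\lfloor t_jn\rfloor$. As $\mathcal P$ is closed, the image of $c_1^{k_1}\cdots c_m^{k_m}$ in $Q$ lies in a finite set independent of $n$. Choose $e\in H$ with $|e|\leq C$ and $g=ec_1^{k_1}\cdots c_m^{k_m}\in A$. For $i\geq2$, choose $p_i=ec_1^{k_1}\cdots c_j^{k_j}$, with $0\leq j<m$ depending on $i$, so that $h_i(p_i)\geq n\max_{\mathcal P}h_i-C$. Let $p_1=c^s$ and apply Lemma \ref{lemma:insert}.

The elements $a_2,\dots,a_r$ are all inserted before the factor $c^k$, and turn $g$ into $zc^k$ with $|z|\leq n-k\ell(c)+C$. With $a=a_1$ we have $g^*=c^sac^{-s}\cdot zc^k$. Since $\max_{\mathcal P}h_1=0$, adding the inequalities of Lemma \ref{lemma:insert} gives the bound on $\Phi(g^*)$.
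\end{proof}

\section{Dead end elements}
\label{sec:deadends}

\begin{definition}
The \emph{depth} of $g$ is the distance from $g$ to the nearest element $g'$ with $|g'|>|g|$. An element of depth at least two is a \emph{dead end}.
\end{definition}

In this section, which is independent of the previous one, we show that the deep dead ends found in \cite{CR,ST} disappear after a change of generators.

\begin{theorem}\label{thm:depth}
For $d\geq3$, the group $\GG$ has a finite generating set with respect to which every element has depth at most two.
\end{theorem}

As in the construction of Riley and Warshall \cite{RW}, we escape from a ball by moving in a direction which is of little use for anything else. Their groups have a central element which supplies this direction. In $\GG$ every direction descends in some tree, so we add generators which make the benefit of that descent small.

Let $\ee_1,\dots,\ee_d$ be the standard basis of $\Z^d$. Put $\tau=\ee_1-\ee_3$, $\sigma=\ee_1+\ee_2-2\ee_3$ and
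$$\mathcal V=\{\pm\tau,\ \pm\sigma,\ \pm4\sigma\}\cup\{\pm(\ee_i-\ee_3):4\leq i\leq d\}.$$
These vectors generate the lattice of height vectors. The form $\psi(v)=v_1-v_2$ satisfies $\psi(\pm\tau)=\pm1$ and vanishes on the rest of $\mathcal V$. Let $S'$ consist of the following elements $g$.
\begin{itemize}
\item \emph{Steps of type $v\in\mathcal V$}: those with $m_i(g)=\max(0,-v_i)$ and $l_i(g)=\max(0,v_i)$ for all $i$.
\item \emph{Switches in $T_i$}, for $i=1,3$: those with $1\leq m_i(g)=l_i(g)\leq2$ and $m_j(g)=l_j(g)=0$ for $j\neq i$.
\end{itemize}
This set is finite, and it is symmetric because inversion exchanges $m_i$ and $l_i$.

A \emph{route} is a sequence of moves applied to a vector of heights, beginning at $0$. A move either adds some $v\in\mathcal V$, with each height changing monotonically, or is a switch in $T_1$ or $T_3$, during which that height goes down by two and comes back. Call a route \emph{admissible} for $g$ if it ends at $\hgt(g)$ and, for each $i$, the $i$th height is at most $-m_i(g)$ at some moment.

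\begin{lemma}\label{lemma:routes}
The set $S'$ generates $\GG$, and the length of $g$ with respect to $S'$ is the least number of moves in an admissible route for $g$.
\end{lemma}

\begin{proof}
A word for $g$ determines a path in $T_i$ from $o_i$ to $go_i$. This path visits their greatest common ancestor, which has height $-m_i(g)$. So the types of the letters form an admissible route.

Admissible routes exist because $\mathcal V$ generates the lattice. Given one, lift its $i$th height to a path in $T_i$ starting at $o_i$, as follows. When the height increases from a proper ancestor of $go_i$, move towards $go_i$; at any other increase choose a successor arbitrarily. At a moment of least height the path is at an ancestor of $o_i$ of height at most $-m_i(g)$, hence at an ancestor of $go_i$. From then on it is always at an ancestor or a descendant of $go_i$. As it finishes at the height of $go_i$, it finishes at $go_i$. By simple transitivity, the $d$ lifts together give a sequence of group elements from $1$ to $g$, in which each move is right multiplication by an element of $S'\cup\{1\}$.
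\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Suppose first that $\psi(\hgt(g))\geq0$. Obtain $g'$ from $g$ by two steps of type $\tau$, each time choosing in $T_1$ a successor which is neither $o_1$ nor an ancestor of $o_1$. This is possible since $q\geq2$, and it ensures that $m_i(g')\geq m_i(g)$ for all $i$.

A shortest admissible route for $g'$ has at least two moves $\tau$, because $\psi(\hgt(g'))\geq2$. Delete two of them. The new route has $|g'|-2$ moves and ends at $\hgt(g)$. Its least height in $T_3$ has risen by at most two, and its least heights in the other trees have not risen. If the old least height in $T_3$ was attained between moves, or at an end of the route, insert a switch in $T_3$ at the corresponding place. Otherwise it was attained during a switch in $T_3$, and we replace that switch by the two moves $4\sigma,-4\sigma$, which descend by at least four in $T_3$. In both cases one additional move makes the route admissible for $g$. Hence $|g|\leq|g'|-1$.

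If $\psi(\hgt(g))<0$, argue in the same way with $-\tau$ and $-\sigma$ in place of $\tau$ and $\sigma$, exchanging the roles of $T_1$ and $T_3$.
\end{proof}

\section{Cone types}
\label{sec:cones}

Cone types were introduced by Cannon \cite{Ca}. We use the version in terms of words; allowing paths to stop in the middle of an edge can only increase the number of types.

\begin{definition}
The \emph{cone type} of $g$ is the set $\Cone(g)$ of words $w$ with $|gw|=|g|+\ell(w)$.
\end{definition}

If $v\in\Cone(g)$, then $\Cone(gv)=\{w:vw\in\Cone(g)\}$. In particular,
\begin{equation}\label{eq:pump}
\text{if }w\in\Cone(g)=\Cone(gw),\text{ then }w^k\in\Cone(g)\text{ for all }k\geq0.
\end{equation}
By the Myhill-Nerode theorem, there are finitely many cone types exactly when the language of all geodesic words is regular.

\begin{theorem}\label{thm:cones}
Let $G$ be a finitely generated group which is virtually metabelian or virtually nilpotent. Then $G$ has finitely many cone types with respect to some finite generating set if and only if $G$ is virtually abelian.
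\end{theorem}

The falsification by fellow traveler property implies finiteness of the set of cone types \cite{NS}, so we obtain the following corollary.

\begin{corollary}
With respect to every finite generating set, $\GG$ has infinitely many cone types, its language of all geodesics is not regular, and it does not have the falsification by fellow traveler property.
\end{corollary}

We begin with the case of Section \ref{sec:length}. The words constructed there need not be geodesic, and the next lemma explains why it is enough that they are nearly so.

\begin{lemma}\label{lemma:drop}
Suppose that $G$ has only $M$ cone types. For $y\in G$ and a word $w$, let $D(j)=|yw^j|-j\ell(w)$. If $k\geq M(D(0)-D(k)+1)$, then $D(j)=D(k)$ for all $j\geq k$.
\end{lemma}

\begin{proof}
The function $D$ is non-increasing and integer valued, so it is constant on some $M+1$ consecutive integers in $[0,k]$. Among these are $i<i'$ with $\Cone(yw^i)=\Cone(yw^{i'})$, and $w^{i'-i}$ lies in this cone type. By \eqref{eq:pump} so do all its powers, and thus $D$ is constant from $i$ onwards.
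\end{proof}

\begin{proposition}\label{prop:metabelian}
A finitely generated virtually metabelian group $G$ which is not virtually nilpotent has infinitely many cone types with respect to every generating set.
\end{proposition}

\begin{proof}
Let $n$ be large and $s=\lfloor\sqrt n\rfloor$. Take $c=uwu^{-1}$, $k$, $z$ and $a$ from Proposition \ref{prop:spur}, and put $f=c^sac^{-s}$ and $n_0=n-k\ell(w)$. Define $D$ as in Lemma \ref{lemma:drop} with $y=fzu$, so that $yw^j=fzc^ju$. From the lengths of $f$ and $z$,
$$D(0)\leq n_0+2s\ell(w)+C.$$
Since $|fzc^k|\leq Cn$, Propositions \ref{prop:lower} and \ref{prop:spur} give
$$D(k)\geq n_0+s\,h_1(c)/\kappa-C\log n.$$
On the other hand, $f$ and $zc^k$ both lie in $A$, and so they commute. Hence
$$fzc^{k+s}=zc^kfc^s=zc^{k+s}a.$$
In other words, the spur costs only a bounded amount once the last side of the polygon has been continued along it. This shows that
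$$D(k+s)\leq n_0+C.$$
For large $n$ we therefore have $D(k+s)<D(k)$, while $D(0)-D(k)=O(\sqrt n)$ and $k=\lfloor t_mn\rfloor$. By Lemma \ref{lemma:drop} the number of cone types cannot be finite.
\end{proof}

For the nilpotent case we recall some standard facts; see \cite{P,B2}. Let $N$ be a finitely generated torsion-free nilpotent group of class $s$, with lower central series $N=N_1>\dots>N_s>1$. Use the logarithm to regard $N$ as a subset of its real Mal'cev Lie algebra. Write this algebra as $V_1\oplus\dots\oplus V_s$, where $V_j\oplus\dots\oplus V_s$ is the span of $N_j$. Then $N_s$ is a lattice in $V_s$, and the projection $\varphi:N\to V_1$ is a homomorphism. Let $\delta_n$ act on $V_j$ as multiplication by $n^j$.
\begin{itemize}
\item[(N1)] The $V_j$-component of $\eta\in N$ has norm $O(|\eta|^j)$. For $z\in N_s$ we have $|z|=O(\|z\|^{1/s})$.
\item[(N2)] As $n\to\infty$, the products $\delta_n^{-1}(\delta_nx\cdot\delta_ny)$ converge locally uniformly to a group law $x*y$. It is the Baker-Campbell-Hausdorff law of the graded bracket, which on $V_i\times V_j$ is the $V_{i+j}$-component of the original bracket.
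\end{itemize}

\begin{proposition}\label{prop:nilpotent}
A finitely generated virtually nilpotent group $G$ which is not virtually abelian has infinitely many cone types with respect to every generating set.
\end{proposition}

\begin{proof}
Suppose there are finitely many cone types. Let $N$ be a torsion-free nilpotent normal subgroup of finite index, necessarily of class $s\geq2$, and let $\mathcal T\ni1$ be a set of coset representatives. Fix a nontrivial $z_0\in N_s$. By (N1),
$$\mu=\liminf_{m\to\infty}|z_0^m|/m^{1/s}$$
is positive and finite. Let $m$ run through a sequence realizing this lower limit. Put $n=|z_0^m|$ and choose a geodesic word $W$ for $z_0^m$. Write its prefix of length $t$ as $p_t=\eta_tu_t$, with $\eta_t\in N$ and $u_t\in\mathcal T$. We will find a substantially higher power of $z_0$ of length at most $n+C$.

Each word $v$ induces a partial map $\Cone(g)\mapsto\Cone(gv)$ on the finite set of cone types, defined on those which contain $v$. A \emph{pattern} is a triple $(v,w,u)$, where $u\in\mathcal T$, the word $w$ represents an element of $N$, and the words $v$ and $vw$ induce the same partial map. By \eqref{eq:pump},
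\begin{equation}\label{eq:pattern}
v\in\Cone(g)\quad\text{implies}\quad vw^k\in\Cone(g)\text{ for all }k\geq0.
\end{equation}
The \emph{value} of the pattern is $c=uwu^{-1}\in N$. The pattern \emph{occurs at $t$} if $p_t$ ends in $v$ and is followed in $W$ by $w$, and $u_t=u$; in that case $\eta_{t+\ell(w)}=\eta_tc$. Passing to a subsequence, we may assume that for each of the countably many patterns, the number of occurrences divided by $n$ converges. Call the pattern \emph{frequent} if the limit is positive. Let $U\subset V_1$ be spanned by the vectors $\varphi(c)$, for $c$ the value of a frequent pattern.

\smallskip
\textbf{Step 1.} \emph{If $\psi$ is a linear form on $V_1$ vanishing on $U$, then $\max_t|\psi\varphi(\eta_t)|=o(n)$.}

If not, then after changing the sign of $\psi$ if necessary, there is $\epsilon>0$ with $\max_t\psi\varphi(\eta_t)\geq\epsilon n$ for infinitely many $m$. Let $B>0$ bound the change in $\psi\varphi(\eta_t)$ from one letter to the next. For $0\leq j\leq\epsilon n/2B$, mark the first time at which $\psi\varphi(\eta_t)\geq2Bj$. The values of $\psi\varphi(\eta_t)$ at the marked times are distinct.

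Let $R$ be $[G:N]$ times the number of partial maps of the set of cone types. Divide the marked times into consecutive groups of $R+1$, discarding any remainder. There are at least $\epsilon'n$ groups, for a fixed $\epsilon'>0$, and at least half of them span at most $2/\epsilon'$ letters. In such a group consider the $R+1$ subwords which run from its first time to one of its times. Two of them, $v$ and $vw$, induce the same partial map and have the same image in $G/N$. This gives an occurrence of a pattern with $\ell(vw)\leq2/\epsilon'$ whose value satisfies $\psi\varphi(c)\neq0$. There are only finitely many such patterns, so one of them is frequent. This contradicts $\psi(U)=0$.

\smallskip
\textbf{Step 2.} \emph{There are an integer $e\geq1$, elements $y_j\in N_{s-1}$ and values $c_j$ of frequent patterns such that $z_0^e=[y_1,c_1]\cdots[y_J,c_J]$.}

By (N1), (N2) and the Arzel\`a-Ascoli argument, a subsequence of the maps $x\mapsto\delta_n^{-1}\eta_{\lfloor xn\rfloor}$ converges uniformly on $[0,1]$ to a Lipschitz path $\gamma$. It runs from the identity to $\mu^{-s}z_0\in V_s$, and the $V_j$-component of $\gamma(x)^{-1}*\gamma(x')$ is $O(|x-x'|^j)$. Hence, wherever $\gamma$ is differentiable, its left logarithmic derivative lies in $V_1$ and equals the derivative of the $V_1$-component of $\gamma$. By Step 1 this derivative lies in $U$.

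It follows that $\gamma$ remains in the subalgebra generated by $U$ under the graded bracket. The degree $s$ part of that subalgebra is contained in $[V_{s-1},U]$, so $z_0\in[V_{s-1},U]$. For $y\in N_{s-1}$ and $c\in N$, the group commutator $[y,c]$ equals the bracket of the $V_{s-1}$-component of $y$ with $\varphi(c)$. Thus $z_0$ is a real linear combination of commutators $[y,c]$ with $c$ the value of a frequent pattern. All of these vectors belong to the lattice $N_s$, so the coefficients may be taken rational. Clear denominators and absorb the coefficients into the elements $y$.

\smallskip
\textbf{Step 3.} Fix a small $\epsilon>0$, and put $k=\lfloor\epsilon m\rfloor$ and $z_j=[y_j,c_j]^k$. These elements are central in $N$, and
\begin{equation}\label{eq:absorb}
z_jc_j^k=y_jc_j^ky_j^{-1}.
\end{equation}
Let $x$ be the product of any subfamily of $z_1,\dots,z_J$. By (N1), $|x|\leq C\epsilon^{1/s}n$. The function $D_x(t)=|xp_t|-t$ is non-increasing and lies between $-|x|$ and $|x|$, so it decreases at most $2|x|$ times. For a given pattern $(v,w,u)$, each decrease falls within the subword $v$ of at most $\ell(v)$ occurrences.

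Our $J$ patterns are frequent. So if $\epsilon$ is small enough and $m$ is large, the $j$th of them has an occurrence, at $t_j$ say, along whose subword $v$ all $2^J$ functions $D_x$ are constant. Renumber so that $t_1\leq\dots\leq t_J$, and put $x_j=z_1\cdots z_j$, with $x_0=1$ and $t_0=0$.

Let $(v,w,u)$ be the $j$th pattern and $p=p_{t_j}$. By \eqref{eq:pattern} we have $|x_jpw^k|=|x_jp|+k\ell(w)$. By \eqref{eq:absorb},
$$x_jpw^k=x_{j-1}\eta_{t_j}z_jc_j^ku=x_{j-1}p\,(u^{-1}y_ju)\,w^k\,(u^{-1}y_j^{-1}u).$$
Comparing lengths gives $|x_jp|\leq|x_{j-1}p|+C$, and therefore
$$D_{x_j}(t_j)\leq D_{x_{j-1}}(t_j)+C\leq D_{x_{j-1}}(t_{j-1})+C.$$
Since $J$ is fixed, $D_{x_J}(n)\leq C$, that is, $|z_0^{m+ek}|\leq n+C$. But by the definition of $\mu$,
$$|z_0^{m+ek}|\geq(\mu-o(1))(m+ek)^{1/s}=\big((1+e\epsilon)^{1/s}-o(1)\big)n,$$
which is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
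A finitely generated virtually abelian group has a generating set whose language of all geodesics is regular, by \cite[Propositions 4.1 and 4.4]{NS}. Every other group in the statement is covered by Proposition \ref{prop:metabelian} or Proposition \ref{prop:nilpotent}.
\end{proof}

\section{Geodesic languages}
\label{sec:languages}

By a \emph{language of geodesics} we mean a set of geodesic words containing at least one representative of every group element. Let $\iota$ be the automorphism $(\pi,P)\mapsto(\pi,-P)$ of $\GG$.

\begin{theorem}\label{thm:languages}
Let $S$ be a finite generating set of $\GG$. If $\iota(S)=S$, or if $d=2$, then $\GG$ has no regular language of geodesics with respect to $S$.
\end{theorem}

In characteristic two $\iota$ is the identity, which gives the following corollary.

\begin{corollary}
If $\mathcal L_q$ has characteristic two, then $\GG$ has no regular language of geodesics with respect to any finite generating set. In particular, this holds for the finitely presented group $\Gamma_3(2)$.
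\end{corollary}

The proof of Proposition \ref{prop:metabelian} does not apply, since the words we construct need not belong to the language. Instead we note that a regular language allows every element to be extended geodesically in one of finitely many periodic directions. We then obstruct these directions one at a time, by smaller and smaller changes to a single element. The obstruction is similar in spirit to the seesaw elements of \cite{CET}.

We use Section \ref{sec:length} with $G=H=\GG$, with $A$ the torsion subgroup $\{(1,P)\}$, and with $\varphi:\GG\to\Z^{d-1}$ recording the exponents in $\pi$.

\begin{lemma}\label{lemma:centralizer}
If $\varphi(c)\neq0$, then the image under $\varphi$ of the centralizer of $c$ has finite index in $\Z^{d-1}$.
\end{lemma}

\begin{proof}
Write $c=(\pi,P)$ and let $\mathfrak n$ be the nilradical of $\mathcal L_q$. Then $\mathcal L_q/\mathfrak n$ is a product of finite fields, in each of which the $\alpha_i$ remain distinct. Over each of these fields $1-\pi\neq0$, so $\mathcal R/(\mathfrak n,1-\pi)$ is finite. As $\mathfrak n$ is finite and nilpotent, $\mathcal R/(1-\pi)$ is finite as well. Hence for all $\pi'$ in a finite index subgroup of the group of possible upper left entries, we can write $1-\pi'=(1-\pi)x$ with $x\in\mathcal R$. The element $(\pi',xP)$ commutes with $c$.
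\end{proof}

Suppose from now on that $L$ is a language of geodesics accepted by a deterministic automaton with $M$ states. Any $M$ consecutive letters of a word in $L$ contain a \emph{loop}, that is, a nonempty subword $w$ which can be replaced by any positive power of itself without leaving $L$. A loop has infinite order in the group, so $\varphi(w)\neq0$.

Let $\Lambda$ be the intersection of the subgroups given by Lemma \ref{lemma:centralizer}, over all words $w$ with $\ell(w)\leq M$ and $\varphi(w)\neq0$. Let $\Gamma'=\varphi^{-1}(\Lambda)$, a normal subgroup of finite index $I$, and fix coset representatives for it. A \emph{direction} is an expression $c=uwu^{-1}$, where $w$ is one of these words and $u$ is one of these representatives. Put $\ell(c)=\ell(w)$, and let $J$ be the number of directions. For $g\in A$ define
$$\beta_c(g)=\sup_{j\geq0}\big(|g|+j\ell(c)-|gc^j|\big)\in[0,\infty],\qquad \xi(g)=|g|-\Phi(g)/\kappa.$$
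Thus $\beta_c(g)$ measures the failure of $g$ to extend geodesically in the direction $c$. By Proposition \ref{prop:lower} we always have $\xi(g)\geq-C$.

\begin{lemma}\label{lemma:stable}
For $f,g\in A$, $e\in\Gamma'$ and any direction $c$,
$$\beta_c(efge^{-1})\geq\beta_c(g)-C(|e|+|f|).$$
\end{lemma}

\begin{proof}
By lifting a basis of $\Lambda$ to the centralizer of $c$, we find $z$ commuting with $c$ such that $\varphi(z)=\varphi(e)$ and $|z|\leq C|e|$. Since $e$ and $z$ act on $A$ in the same way, $efge^{-1}c^j=zf(gc^j)z^{-1}$. For every $j\geq0$ the length of this element differs from $|gc^j|$ by at most $|f|+2|z|$.
\end{proof}

\begin{lemma}\label{lemma:block}
Assume that $\iota(S)=S$. There is a constant $C$ with the following property. Let $k$ be a positive multiple of $I$, and let $g\in A$ satisfy $|g|\geq Ck$ and $\xi(g)<\infty$. Then there are a direction $c$ and an element $g'=efge^{-1}$, with $e\in\Gamma'$, $f\in A$ and $|e|+|f|\leq Ck$, such that
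$$\beta_c(g)\leq Ck,\qquad\beta_c(g')\geq2k-\xi(g)-C,\qquad\xi(g')\leq\xi(g)+C.$$
\end{lemma}

\begin{proof}
Represent $g$ by $XV\in L$, where $\ell(V)=(r+1)MJk$, and cut $V$ into $r+1$ blocks of equal length. For each $i$, select a prefix maximizing $h_i$ among the prefixes of $XV$ which contain $X$. Some block $V_0$ has none of these $r$ prefixes ending in its interior. This block contains $Jk$ disjoint loops of length at most $M$, and at least $k$ of them are the same word $w$.

Let $Y$ be the suffix of $V$ following one of these $k$ loops. Write $Y^{-1}=e_0u$, with $e_0\in\Gamma'$ and $u$ a coset representative, and put $c=uwu^{-1}$. Repeating the loop shows that $|ge_0c^je_0^{-1}|=|g|+j\ell(c)$ for all $j\geq0$. Hence $\beta_c(e_0^{-1}ge_0)\leq4|e_0|$, and Lemma \ref{lemma:stable} gives $\beta_c(g)\leq Ck$.

We now alter $V_0$. Let $Y'$ be the suffix of $V$ following $V_0$, and choose $u'$ of bounded length with $u'Y'\in\Gamma'$. Delete the $k$ loops from $V_0$ and append $u'^{-1}\iota(c)^ku'$ to what remains of the block, spelling $\iota(c)^k$ as $\iota(u)\iota(w)^k\iota(u)^{-1}$. This turns $V$ into a word $V_1$ of length at most $\ell(V)+C$, and does not change the image of the block under $\varphi$.

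Let $H_i$ be the maximum of $h_i$ over the prefixes of $XV_1$ which contain $X$. By the choice of $V_0$, it is at least the corresponding maximum for $XV$. Along the subword $\iota(c)^k$ the form $h_i$ changes linearly up to a bounded error. So there is such a prefix $p_i$ with $h_i(p_i)\geq H_i-C$ which does not end in the interior of that subword. Making the insertions of Lemma \ref{lemma:insert} at the $p_i$, we obtain a word $XV_2$ representing an element $g_1\in A$ with $\nu_i(b(g_1))\geq H_i-C$.

Both $b(g)-b(X)$ and $b(g_1)-b(X)$ are sums of terms $\chi(p)b(x)$ with $x\in S$ and $h_i(p)\leq H_i+C$. The absolute values are non-archimedean, so
$$\nu_i(b(g))\leq\max\{\nu_i(b(g_1)),H_i+C\}\leq\nu_i(b(g_1))+C.$$
Thus $\Phi(g_1)\geq\Phi(g)-C$. Also $g_1=fg$, where $f=V^{-1}V_2\in A$ has length at most $Ck$.

By construction $g_1=Y_1\iota(c)^kY_2$, where $Y_2\in\Gamma'$, $|Y_2|\leq Ck$ and
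$$|Y_1|+|Y_2|\leq|g|-k\ell(c)+C.$$
Let $e=\iota(c)^kY_2$, which lies in $\Gamma'$ because $I$ divides $k$, and put
$$g'=eg_1e^{-1}=\iota(c)^kY_2Y_1.$$
Then $|g'|\leq|g|+C$ and $\Phi(g')=\Phi(g_1)\geq\Phi(g)-C$. This proves that $\xi(g')\leq\xi(g)+C$, and with Proposition \ref{prop:lower} it gives $|g'|\geq|g|-\xi(g)-C$.

Finally, $\iota$ inverts every element of $A$, so $g'=\iota(g')^{-1}=\iota(Y_2Y_1)^{-1}c^{-k}$. As $\iota$ preserves word length, $|g'c^k|\leq|g|-k\ell(c)+C$. Therefore
$$\beta_c(g')\geq|g'|+k\ell(c)-|g'c^k|\geq2k\ell(c)-\xi(g)-C,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:languages}]
\textbf{Case 1.} Suppose that $\iota(S)=S$. Proposition \ref{prop:spur} with $s=0$, together with Proposition \ref{prop:lower}, provides arbitrarily long elements $g_0\in A$ with $\xi(g_0)\leq C$. Let $B$ be a large integer, put $k_j=IB^{J+2-j}$ for $1\leq j\leq J+1$, and take $g_0$ very long compared with $k_1$. Apply Lemma \ref{lemma:block} successively with $k=k_1,\dots,k_{J+1}$, obtaining directions $c_j$ and elements $g_j=g_{j-1}'$. The numbers $\xi(g_j)$ are bounded independently of $B$.

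For $i<j$, Lemmas \ref{lemma:stable} and \ref{lemma:block} give
$$\beta_{c_i}(g_{j-1})\geq2k_i-C-C\sum_{i<l<j}k_l\qquad\text{and}\qquad\beta_{c_j}(g_{j-1})\leq Ck_j.$$
If $B$ is large the first bound exceeds the second, so $c_i\neq c_j$. We have found $J+1$ distinct directions, a contradiction.

\smallskip
\textbf{Case 2.} Suppose that $d=2$, so that $\mathcal R$ is the ring of Laurent polynomials in $x=t+\alpha_1$. Choose $c\in S$ with $\mu=\varphi(c)$ maximal, and let $a=(1,1)$. Put $a_\pm=c^{\pm n}ac^{\mp n}$ and $g=a_-a_+=(1,x^{-n\mu}+x^{n\mu})$. Any word for $g$ has a prefix with $\varphi\geq n\mu-C$ and a prefix with $\varphi\leq-n\mu+C$. Since $\varphi(g)=0$, it follows that $|g|\geq4n-C$.

Take a word of $L$ for $g$, and a loop $w$ among its last $M$ letters, followed by the suffix $Y$. With $v=Y^{-1}wY$ we have $|gv^j|=|g|+j\ell(w)$ for all $j\geq0$. Assume that $\varphi(w)>0$; otherwise exchange the roles of $a_+$ and $a_-$. For $j=\lfloor n\mu/|\varphi(w)|\rfloor$ the element $a'=v^{-j}a_+v^j$ has bounded length. Thus $gv^j=a_-v^ja'$ has length at most $2n+j\ell(w)+C$. This gives $|g|\leq2n+C$, which is false for large $n$.
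\end{proof}

\end{document}
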